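# Sweeping pseudolines by counting in binary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, Chambers, Kostitsyna and Rote proved that every arrangement of $n$ $x$-monotone pseudolines can be swept, one face at a time, by a rope with at most $2n-2$ edges. We give a short proof. Label each face by the binary number that records which pseudolines pass below it, and flip the faces in increasing order. Each rope then contains at most two of the points where a given pseudoline crosses its predecessors, and the bound follows.

## 1. Introduction

An *arrangement* consists of the graphs of $n\ge 2$ continuous functions $\mathbb R\to\mathbb R$, called *pseudolines*, any two of which meet exactly once and cross there. Three or more pseudolines may pass through one point. The crossing points are the *vertices*. They cut the pseudolines into *edges*, bounded or unbounded. Every face other than the top and bottom faces is bounded by a *bottom chain* and a *top chain* of edges.

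A *rope* is an $x$-monotone path of edges from $x=-\infty$ to $x=+\infty$. Equivalently, it is the graph of a continuous function $\mathbb R\to\mathbb R$ that lies in the union of the pseudolines. Its *length* is its number of edges, which is one more than the number of vertices on it. If a rope contains the bottom chain of a face, a *flip* of that face replaces the bottom chain by the top chain. A *sweep* is a sequence of flips leading from the lower envelope to the upper envelope.

**Theorem** (Biedl, Chambers, Kostitsyna and Rote [1, Theorem 2]). *Every arrangement of $n$ pseudolines has a sweep in which every rope has length at most $2n-2$.*

**Previous work.** To my knowledge this is the best known upper bound, and the proof in [1] is the only one in the literature. That proof sweeps the arrangement and its dual graph simultaneously, with two ropes tied by a four-part "hugging" invariant. It derives four local properties from the invariant and shows that one of two kinds of move is always available and preserves it. It then splits the rope in two and studies how each half encounters the pseudolines. This gives $2n-1$, and a further argument gives $2n-2$. The same paper proves the best known lower bound: for $n\equiv3\pmod 4$, some arrangements require length $(7n-5)/4$.

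**What is new.** The contribution is the proof in Section 2. All the ropes are given at once by a formula, and their length is bounded by one comparison of two binary numbers. The proof needs no dual graph, second rope, invariant or induction, and it uses no outside result. An independent appendix gives a short verification of the lower-bound construction of [1], so that both bounds are proved here.

**Credit.** Ordering regions by the sets of hyperplanes that separate them from a base region is classical [2], as is the binary order in layout problems for the cube [3]. The numbering of the pseudolines below is standard. Charging vertices to pseudolines, and saving one edge because the first two pseudolines cross only once, also occur in [1].

## 2. The proof

Number the pseudolines $c_1,\dots,c_n$ from top to bottom at the far left. Then

$$\text{for } i<j,\quad c_j \text{ is below } c_i \text{ before their crossing and above } c_i \text{ after it.}\tag{1}$$

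Read a set $S\subseteq\{1,\dots,n\}$ as the $n$-digit binary number $\operatorname{val}(S)=\sum_{i\in S}2^{\,n-i}$. Give each point of the plane the *label*

$$\lambda(x,y)=\operatorname{val}\{\,i : c_i(x)\le y\,\}.$$

Thus the $i$-th digit from the left is 1 exactly when $c_i$ passes through or below the point. For $T=1,\dots,2^n-1$ put

$$r_T(x)=\min_{S:\ \operatorname{val}(S)\ge T}\ \ \max_{i\in S}\ c_i(x).$$

This function is continuous and its graph lies in the union of the pseudolines, so it is a rope. Directly from the definitions,

$$y\ge r_T(x)\iff \lambda(x,y)\ge T.\tag{2}$$

**Step 1. After repetitions are dropped, the ropes $r_1\le r_2\le\dots\le r_{2^n-1}$ form a sweep.**

The first rope is the lower envelope and the last is the upper envelope. For $1\le T\le 2^n-2$, write $T=\operatorname{val}(S)$, and let $f=\max_{i\in S}c_i$ and $g=\min_{k\notin S}c_k$. By (2),

$$r_T(x)\le y<r_{T+1}(x)\iff\lambda(x,y)=T\iff f(x)\le y<g(x).$$

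So $r_T=f$ and $r_{T+1}=g$ on the set $I=\{x: f(x)<g(x)\}$, and $r_T=r_{T+1}$ elsewhere. The set $I$ is an interval, because it is the intersection of the half-lines $\{x:c_i(x)<c_k(x)\}$ with $i\in S$, $k\notin S$. If $I$ is empty, the two ropes are equal. Otherwise the region $f(x)<y<g(x)$ is a single face, and passing from $r_T$ to $r_{T+1}$ flips it.

**Step 2. For every $j$, the rope $r_T$ contains at most two of the points where $c_j$ crosses $c_1,\dots,c_{j-1}$.**

Suppose it contains three such points $u,v,w$, from left to right. Let $w'$ be a point just below $w$. Since $u$ is on the rope and $w'$ is below it, (2) gives

$$\lambda(w')<T\le\lambda(u).$$

Now compare the first $j-1$ digits of these two labels. By (1), every $c_i$ with $i<j$ that passes through or below $u$ passes strictly below $w$, hence below $w'$. Moreover, some $c_i$ with $i<j$ crosses $c_j$ at $v$, and this one passes above $u$ and below $w'$. So, going from $u$ to $w'$, none of the first $j-1$ digits decreases and at least one increases. Hence $\lambda(u)<\lambda(w')$, a contradiction.

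**Conclusion.** Every vertex is a crossing of some $c_j$, $j\ge2$, with an earlier pseudoline. For $j=2$ there is only one such point, and each $j\ge3$ contributes at most two to any $r_T$. So $r_T$ has at most $1+2(n-2)=2n-3$ vertices, and its length is at most $2n-2$. $\qquad\blacksquare$

## 3. Remarks

The proof is complete, and nothing below is needed for it.

**An example.** Let $c_1,c_2,c_3$ be the lines $y=-x$, $y=1$, $y=x$. The faces are flipped in the order $001,\ 011,\ 100,\ 101,\ 110$. The successive ropes have lengths $2,3,3,4,3,3$.

**Extensions.** The proof applies unchanged if some pairs of curves are disjoint. The half-lines in Step 1 may then also be empty or all of $\mathbb R$.

There is also freedom in the numbering. Step 1 does not depend on it. Step 2 only needs $c_j$ to cross all its predecessors in the same direction: for downward crossings, exchange left and right. So the bound holds for each of the $2^{n-1}$ numberings in which every pseudoline starts above all its predecessors or below all of them.

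**Relation to the sweep of [1].** The authors of [1] note that their sweep always flips the leftmost flippable face. The binary order does the same, so $r_T$ is a closed formula for their ropes.

To see this, take $S$, $f$ and $I\ne\emptyset$ as in Step 1. If $i\in S$, $k\notin S$, and $c_k$ is below $c_i$ somewhere to the left of $I$, then $k>i$ by (1). Hence, to the left of $I$, a point just below the graph of $f$ has label less than $T$: it loses a digit $i\in S$, and any digit it gains is less significant. A point on the graph has label at least $T$, so $r_T=f$ to the left of $I$.

A flippable face further left would end at a vertex where some $c_k$ comes down onto the graph of $f$. Then $k\notin S$, and $c_k$ crosses some $c_i$ with $i\in S$ downwards at that vertex. This contradicts $c_i<c_k$ on $I$.

## Appendix. The lower bound

**Proposition** ([1, Theorem 1]). *For $n=4K+3$ there is an arrangement of $n$ lines in which every sweep has a rope of length at least $7K+4=(7n-5)/4$.*

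The construction and the choice of the long rope are those of [1]. We supply coordinates, and we use one potential function in place of the analysis of paths through the two outer grids.

*Proof.* Fix a small $\varepsilon>0$. For each integer $a$ with $|a|\le 2K+1$, take the line

$$L_a:\quad y=\begin{cases}ax-\varepsilon a^2 & a\text{ odd (blue)},\\ ax+|a|+2K+\varepsilon a^2 & a\text{ even (red)}.\end{cases}$$

The arrangement is symmetric about the $y$-axis and has the following properties.

* **(a)** No three lines are concurrent.
* **(b)** Blue lines $L_a$ and $L_b$ cross at $x=\varepsilon(a+b)$. So each blue line meets the other blue lines in order of slope, inside the strip $|x|\le4K\varepsilon$. In this strip all red lines are above all blue lines.
* **(c)** Let $F$ be the face above all blue lines and below all red lines. Its bottom chain uses every blue line, in order of slope. Call its first edge $e$ and its last edge $e'$, and let $F_\ell$ and $F_r$ be the faces below them. The top chain of $F_\ell$ consists of $K+1$ red edges followed by $e$.

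For $K=0$ these are evident. For $K\ge1$, first set $\varepsilon=0$. The blue lines then pass through the origin, which is below all red lines. The red lines with $a\ge0$ pass through $P=(-1,2K)$, and those with $a\le 0$ pass through $(1,2K)$. All other red–red crossings have $|x|<1$ and $y\ge2K+2$. So no crossing of two lines of one color lies on a line of the other color, and this persists for small $\varepsilon$.

For $\varepsilon>0$, the intercept is a strictly concave function of the slope for blue lines, and a strictly convex one for red lines. So no three lines of one color are concurrent, all blue lines appear on the blue upper envelope, and all red lines appear on the red lower envelope. Finally, $P$ is below $L_{-2K-1}$ and above the other blue lines, so the $K$ corners of the red envelope near $P$ lie on the top chain of $F_\ell$. This gives (a)–(c).

Let $h(p)$ be the number of blue lines below the point $p$ minus the number of red lines below it, where a line through $p$ counts one half. The colors alternate in order of slope, so $h=\frac12$ on every unbounded edge. By (a), $h$ changes by $\pm\frac12$ from an edge to its endpoint, hence by at most 1 between consecutive edges of a rope.

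Any sweep flips both $F_\ell$ and $F_r$ before $F$. By symmetry, assume that it flips $F_r$ before $F_\ell$. Just after $F_\ell$ is flipped, the rope contains the top chain of $F_\ell$ and the edge $e'$. We count its edges in four parts.

1. The first edge of the top chain of $F_\ell$ has $h=2K+\frac12$, so at least $2K$ edges precede it.
2. That chain has $K+2$ edges and ends with $e$.
3. By (b), the rope visits only blue–blue crossings between $e$ and $e'$. From one such crossing to the next, the larger of the two slopes grows by at most 2. It must grow from $-2K+1$ to $2K+1$, which takes at least $2K$ edges.
4. The edge $e'$ has $h=2K+\frac32$, so there are at least $2K+2$ edges from $e'$ onwards.

The total is at least $7K+4$. $\qquad\blacksquare$

## References

[1] T. Biedl, E. Chambers, I. Kostitsyna and G. Rote. Sweeping $x$-monotone pseudolines. *Proceedings of the Canadian Conference on Computational Geometry (CCCG 2025)*. Full version: arXiv:2507.21322. Theorem numbers refer to the full version.

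[2] P. H. Edelman. A partial order on the regions of $\mathbb R^n$ dissected by hyperplanes. *Transactions of the American Mathematical Society* 283 (1984), 617–631.

[3] L. H. Harper. Optimal assignments of numbers to vertices. *Journal of the Society for Industrial and Applied Mathematics* 12 (1964), 131–135.
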